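# Realizing Cartan–Eilenberg Systems by Filtered Differential Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [V], Vandervorst showed that every excisive, strictly commutative, homotopy-exact system of differential modules over a finite poset has a connection matrix. He asked whether the homology of a system that lives only in the derived category still has one. We show that the answer is yes for linear orders and no for a poset with six elements, in both cases over every non-zero ring. We also treat Franzosa's older question, in which only the homology is given. Over a linear order with at least two elements, all Cartan–Eilenberg systems are realizable if and only if the ring has global dimension at most two.

## 1. Background and Introduction

### 1.1. Cartan–Eilenberg Systems

Let $R$ be a ring and $P$ a finite poset. A *differential module* is a left $R$-module with an endomorphism $d$ such that $d^2=0$. It is *filtered* if it comes with differential submodules $A_\alpha$, one for each down-set $\alpha\subseteq P$, that increase with $\alpha$ and satisfy $A_\emptyset=0$. The modules
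$$E(A)(\alpha,\beta)=H(A_\beta/A_\alpha)$$
and the maps between them determine all the spectral sequences of the filtration [CE, M]. Their formal properties are as follows.

**Definition 1.1.1.** A *Cartan–Eilenberg system* $E$ consists of

- a functor $(\alpha\subseteq\beta)\mapsto E(\alpha,\beta)$ from pairs of down-sets to $R$-modules, whose structure maps we call $\ell$, and
- maps $k\colon E(\beta,\gamma)\to E(\alpha,\beta)$, natural in the triple $\alpha\subseteq\beta\subseteq\gamma$,

such that all the triangles
$$E(\alpha,\beta)\xrightarrow{\ \ell\ }E(\alpha,\gamma)\xrightarrow{\ \ell\ }E(\beta,\gamma)\xrightarrow{\ k\ }E(\alpha,\beta)$$
are exact. It is *excisive* if all the maps $E(\alpha\cap\beta,\alpha)\to E(\beta,\alpha\cup\beta)$ are isomorphisms. It is *realizable* if it is isomorphic to $E(A)$ for a filtered differential module $A$.

Excision is automatic if $P$ is a linear order.

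### 1.2. Connection Matrices

In dynamics, $P$ indexes a Morse decomposition, and the $E(\alpha,\beta)$ are Conley indices. Franzosa [F] calls the resulting structure a graded module braid. If a braid comes from chain complexes, he encodes it in a single upper triangular differential, the connection matrix. The question of when an abstract system has such a description goes back to the same paper; see question (Q1) in [CV].

Castelo-Mourelle and Vandervorst [CV] prove that every system is realizable if $P$ is linear and $R$ is semisimple. For linear $P$ and $\mathbb Z/2$-graded abelian groups, Meyer and Nest [MN] prove the analogous realization theorem for $C^*$-algebras. On the other hand, there is a non-realizable exact triangle over $\mathbb Z/4$ [V].

### 1.3. Chain Systems

Let $\mathcal D$ be the derived category of differential modules. Its suspension is $\Sigma(A,d)=(A,-d)$. A *chain system* $C$ is defined like a Cartan–Eilenberg system, except that it takes values in $\mathcal D$, the maps $k$ have the form $C(\beta,\gamma)\to\Sigma C(\alpha,\beta)$, and the triangles are distinguished. For linear orders these are Verdier's spectral objects [Ve]. The homology $H(C)$ is a Cartan–Eilenberg system.

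Vandervorst calls a Cartan–Eilenberg system *chain generated* if it is the homology of a strictly commutative chain system in which the canonical maps
$$\operatorname{cone}\bigl(C(\alpha,\beta)\to C(\alpha,\gamma)\bigr)\to C(\beta,\gamma)$$
are quasi-isomorphisms. He proves that every excisive, chain generated system is the system of a $P$-graded module with an upper triangular differential. For excisive systems, "chain generated" therefore means the same as "realizable". He leaves the following problem open [V, §1]:

> Is the Cartan–Eilenberg system of every excisive chain system in $\mathcal D$ chain generated?

### 1.4. Introduction

Let $P_m$ be the *star* with elements $0,1,\dots,m$ and relations $0<i$ for $i\ge1$. Our main result is

**Theorem 1.4.1.** *Let $R$ be a non-zero ring.*

*(a) If $P$ is a finite linear order, then the homology of every chain system over $P$ is realizable.*

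*(b) There is an excisive chain system over $P_5$ whose homology is not realizable. Its terms are finitely generated free modules with zero differential.*

For abstract systems we obtain two sharp statements.

**Theorem 1.4.2.** *Let $P$ be a finite linear order with at least two elements. Every Cartan–Eilenberg system over $P$ is realizable if and only if $R$ has left global dimension at most two.*

**Theorem 1.4.3.** *Let $R$ be a field. Every excisive Cartan–Eilenberg system over $P_m$ is realizable if and only if $m\le4$.*

Theorem 1.4.2 covers the ring $\mathbb Z[z]$, which is used in [V] for the Conley theory of maps. We do not classify all posets over which every excisive system is realizable.

**Remark 1.4.4.** One cannot prove Theorem 1.4.1(a) by strictifying the chain system. Already for three elements and $R=\mathbb Z/8$, there is a chain system that does not come from a filtered module [V]; compare Künzer's non-isomorphic octahedra on the same base [K]. We show that, after adding trivial summands, the defect is measured by a single automorphism $\theta$. Replacing the differential $d$ by $\theta d$ removes the defect on homology, although it may change the objects of $\mathcal D$. A second argument is needed to remove the added summands.

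### 1.5. Plan

Section 3 sets up systems over a linear order and proves Theorem 1.4.2. Section 4 is about rescaling differentials. Section 5 contains the proof of Theorem 1.4.1(a). Section 6 proves Theorems 1.4.1(b) and 1.4.3, and it does not depend on Sections 3 to 5.

## 2. Notations and conventions

We regard an $R$-module as a differential module with $d=0$. The cone of $f\colon X\to Y$ is $Y\oplus X$ with
$$d(y,x)=(dy+fx,-dx).$$
For an inclusion $\iota\colon X\to Y$, the connecting morphism $\delta\colon Y/X\to\Sigma X$ in $\mathcal D$ is the zigzag
$$Y/X\xleftarrow{\ \simeq\ }\operatorname{cone}(\iota)\longrightarrow\Sigma X,\tag{1}$$
whose two maps send $(y,x)$ to $[y]$ and to $-x$. It induces the usual connecting homomorphism. The sign convention for distinguished triangles will play no role.

A differential module is *cofibrant* if it is projective as a module and every chain map from it to an acyclic differential module is null-homotopic. Morphisms in $\mathcal D$ out of a cofibrant object are homotopy classes of chain maps. A projective module $M$ is cofibrant, and
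$$\operatorname{Hom}_{\mathcal D}(M,X)=\operatorname{Hom}_R(M,H(X)).\tag{2}$$

In Sections 3 to 5 we take $P=\{1<\dots<n\}$, denote its down-sets by $0,\dots,n$, and put $N=n+1$. We write $A(a,b)=A_b/A_a$. A filtered module is *cofibrant* if all the $A(a,b)$ are. Its inclusions then split as maps of modules.

We use two standard consequences of the existence of cofibrant resolutions (see [V]) and of mapping cylinders:

- Every filtered module receives a levelwise quasi-isomorphism from a cofibrant one.
- Every diagram $X_1\to\dots\to X_n$ in $\mathcal D$ is isomorphic to the diagram of a cofibrant filtered module.

Cones and fibres of filtered maps are formed levelwise. If $E(f)$ is injective, the cone of $f$ realizes its cokernel. If $E(f)$ is surjective, the fibre of $f$ realizes its kernel.

## 3. Systems over a linear order

### 3.1. An extra column

As in the theory of higher triangles [K], it is convenient to turn the connecting maps into ordinary arrows of a diagram. Let $\mathcal T$ be either $\mathcal D$ or the category of $R$-modules with $\Sigma=\mathrm{id}$. Let
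$$\Delta=\{(a,b)\mid 0\le a\le b\le N\},$$
ordered componentwise.

**Definition 3.1.1.** A *system* in $\mathcal T$ is a functor $X\colon\Delta\to\mathcal T$ that vanishes at $(0,N)$ and at all $(a,a)$, together with isomorphisms $\kappa_a\colon X(a,N)\to\Sigma X(0,a)$, natural in $a$. Morphisms of systems are natural transformations commuting with $\kappa$.

For $a\le b\le c\le N$, define $k$ as the composite
$$X(b,c)\to X(b,N)\xrightarrow{\kappa_b}\Sigma X(0,b)\to\Sigma X(a,b).$$
It is natural in $(a,b,c)$, and we obtain triangles
$$X(a,b)\to X(a,c)\to X(b,c)\to\Sigma X(a,b).\tag{3}$$
A system of modules is *exact* if these triangles are exact. A system in $\mathcal D$ is *exact* if every functor $\operatorname{Hom}_{\mathcal D}(-,M)$ turns them into long exact sequences.

A Cartan–Eilenberg system or a chain system becomes an exact system if we set $X(a,N)=\Sigma X(0,a)$ and use $k$ for the maps into the last column. Indeed, for $b<c=N$ the triangle (3) is, up to signs, a rotation of the triangle of $(0,a,b)$. In this way, Cartan–Eilenberg systems are equivalent to exact systems of modules.

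For a filtered module $A$, we write $C(A)$ for the exact system with terms $A(a,b)$ and connecting maps $\delta$. Its last column can also be described as $A(a,N)=A_N/A_a$, where $A_N=\operatorname{cone}(\mathrm{id}_{A_n})$.

**Notation 3.1.2.** For $1\le c\le e\le n$, the *square $[c,e]$* of a system $X$ is the sequence
$$X(c-1,e)\xrightarrow{f=(\ell,-\ell)}X(c,e)\oplus X(c-1,e+1)\xrightarrow{g=(\ell,\ell)}X(c,e+1).\tag{4}$$
It comes from the middle square of the commutative ladder
$$\begin{array}{ccccccc}
X(c-1,c)&\to&X(c-1,e)&\to&X(c,e)&\xrightarrow{k}&\Sigma X(c-1,c)\\
\|&&\downarrow&&\downarrow&&\|\\
X(c-1,c)&\to&X(c-1,e+1)&\to&X(c,e+1)&\xrightarrow{k}&\Sigma X(c-1,c).
\end{array}\tag{5}$$

### 3.2. Intervals

**Construction 3.2.1.** Let $1\le c\le e\le n$, and consider the rectangles
$$U^-=\{(a,b)\mid a<c\le b\le e\},\qquad U^+=\{(a,b)\mid c\le a\le e<b\}$$
in $\Delta$. For $M\in\mathcal T$, let $J_{c,e}(M)$ be the system with value $M$ on $U^-$, value $\Sigma M$ on $U^+$, and value zero elsewhere. The maps inside either rectangle and the $\kappa_a$ are identities. All other maps are zero.

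For a differential module $M$, let $I_{c,e}(M)$ be the filtered module whose $b$-th stage is $0$ for $b<c$, is $M$ for $c\le b\le e$, and is $\operatorname{cone}(\mathrm{id}_M)$ for $b>e$. Then
$$C(I_{c,e}(M))\cong J_{c,e}(M).$$

**Lemma 3.2.2.** *Let $X$ be a system. Evaluation at $(c,e+1)$ is a bijection*
$$\operatorname{Hom}(J_{c,e}(M),X)\cong\operatorname{Hom}(\Sigma M,X(c,e+1)).$$
*A morphism $X\to J_{c,e}(M)$ is determined by its component at $(c-1,e)$.*

**Proof:** The least elements of $U^+$ and $U^-$ are $(c,e+1)$ and $(0,c)$. Given $u\colon\Sigma M\to X(c,e+1)$, define $v\colon M\to X(0,c)$ by $\Sigma v=\kappa_c\ell u$. A morphism extending $u$ must be $\ell u$ on $U^+$ and $\ell v$ on $U^-$. These maps commute with $\kappa$. It remains to see that they become zero when one leaves the respective rectangle.

An arrow leaving $U^+$ from $(c,e+1)$ factors through $(e+1,e+1)$. An arrow leaving $U^-$ from $(0,c)$ factors through $(c,c)$ or through $(0,e+1)$. The image of $v$ at $(0,e+1)$ corresponds under $\kappa$ to the image of $u$ at $(e+1,N)$, and this is zero.

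For the second claim, the greatest elements of $U^-$ and $U^+$ are $(c-1,e)$ and $(e,N)$. The component at $(c-1,e)$ determines all components on $U^-$. The one at $(0,e)$ determines the one at $(e,N)$ by $\kappa$, and hence all components on $U^+$. ∎

We call a filtered module *elementary* if it has the form $\bigoplus_{c\le e}I_{c,e}(M_{c,e})$ with projective modules $M_{c,e}$. By the lemma, every system of modules is a quotient of $E(G)$ for some elementary $G$.

**Lemma 3.2.3.** *Let $A$ be a filtered module.*

*(a) If $M$ is cofibrant, every morphism of systems $J_{c,e}(M)\to C(A)$ is induced by a filtered map $I_{c,e}(M)\to A$.*

*(b) Let $A$ be cofibrant, and let $\eta\colon E(A)\to E(I_{c,e}(M))$ be a morphism. If its component at $(c-1,e)$ is induced by a morphism in $\mathcal D$, then $\eta$ is induced by a filtered map.*

*(c) If $G$ is elementary, every morphism $E(G)\to E(A)$ is induced by a filtered map. This map is unique up to filtered homotopy.*

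**Proof:** (a) If $e=n$, represent the component at $(0,c)$ by a chain map $M\to A_c$. Otherwise, represent the component at $(c,e+1)$ by a chain map $\Sigma M\to A_{e+1}/A_c$, and lift it to a module map $u\colon M\to A_{e+1}$. Then $du+ud$ takes values in $A_c$, and
$$(y,x)\mapsto(du+ud)y+ux$$
is a filtered chain map with the prescribed component. Now apply Lemma 3.2.2.

(b) Represent the component by a chain map $A_e\to M$ that vanishes on $A_{c-1}$. If $e=n$, this is the required filtered map. Otherwise, extend it to a module map $v\colon A_n\to M$ and take $x\mapsto(vx,\,vdx-dvx)$. By Lemma 3.2.2, this filtered chain map induces $\eta$.

(c) Existence follows from (a), (2) and Lemma 3.2.2. For uniqueness, let $M$ be a projective module and consider a filtered map $I_{c,e}(M)\to A$ that induces zero. If $e=n$, it is a map from $M$ to the boundaries of $A_c$, and hence null-homotopic. Otherwise it has the form $(y,x)\mapsto duy+ux$. Since it vanishes on homology at $(c,e+1)$, we can write $u=dh+h'$ with $h\colon M\to A_{e+1}$ and $h'\colon M\to A_c$. Then $(y,x)\mapsto h'y+hx$ is a filtered null-homotopy. ∎

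### 3.3. Rings of global dimension two

Realizing an object from a resolution of length two is a familiar method, see Bousfield [B] and Bentmann–Meyer [BM]. To apply it, we need to recognize the projective systems. The next lemma is an analogue, for arbitrary rings, of the criterion in [MN].

For a system $E$ of modules, let $\mu_{c,e}(E)$ be the cokernel of the map $g$ in (4). Note that $\mu_{c,e}(J_{c',e'}(M))$ is $M$ if $(c,e)=(c',e')$, and zero otherwise.

**Lemma 3.3.1.**

*(a) If all $\mu_{c,e}(E)$ vanish, then $E=0$.*

*(b) The functors $\mu_{c,e}$ preserve short exact sequences of exact systems.*

*(c) If $E$ is exact and all $\mu_{c,e}(E)$ are projective, then $E\cong E(G)$ for an elementary $G$.*

**Proof:** (a) By induction on $a+b$, each $E(a,b)$ is the image of $E(0,b)$. Since $E(0,N)=0$, the last column vanishes. By $\kappa$, so does the first row, and therefore $E=0$.

(b) The Mayer–Vietoris sequence of the ladder (5) extends (4) to an exact triangle, naturally in the exact system $E$. Thus $\mu_{c,e}(E)$ is a module of cycles in a natural acyclic complex. A short exact sequence of acyclic complexes induces short exact sequences of cycles.

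(c) Choose sections of the maps $E(c,e+1)\to\mu_{c,e}(E)$. By Lemma 3.2.2 they define a morphism
$$\bigoplus J_{c,e}(\mu_{c,e}(E))\to E$$
that induces isomorphisms on all $\mu_{c,e}$. These functors are right exact, so the cokernel vanishes by (a). The kernel is then an exact system, and it vanishes by (b) and (a). ∎

**Proof of Theorem 1.4.2:** Assume that $R$ has global dimension at most two, and let $E$ be an exact system. Choose short exact sequences
$$0\to\Omega\to E(G_0)\to E\to0,\qquad 0\to\Omega'\to E(G_1)\to\Omega\to0$$
with $G_0$ and $G_1$ elementary. The systems $\Omega$ and $\Omega'$ are exact. By Lemma 3.3.1(b), $\mu_{c,e}(\Omega')$ is a second syzygy of $\mu_{c,e}(E)$, so it is projective. Hence $\Omega'\cong E(G_2)$ with $G_2$ elementary.

By Lemma 3.2.3(c), the resolution is induced by filtered maps $G_2\to G_1\to G_0$ with null-homotopic composite. The cone $Z$ of the first map realizes $\Omega$. A null-homotopy extends the second map to $Z\to G_0$. Since $E(G_1)\to E(Z)$ is surjective, this extension induces the inclusion of $\Omega$. Its cone realizes $E$.

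For the converse we use the $\operatorname{Ext}^3$ obstruction attached to a long exact sequence, cf. [N]. Let $E$ be a Cartan–Eilenberg system, and let $K$ be the image of $k\colon E(1,2)\to E(0,1)$. Consider
$$0\to K\to E(0,1)\to E(0,2)\to E(1,2)\to K\to0.\tag{6}$$
If $E=E(A)$, then (6) receives a map from the exact sequence of cycles
$$0\to0\to Z(A_1)\to Z(A_2)\to Z(A_2/A_1)\to K\to0,$$
and this map is the identity on the right-hand term. The class of (6) in $\operatorname{Ext}^3_R(K,K)$ then comes from $\operatorname{Ext}^3_R(K,0)$, so it vanishes.

If the global dimension is at least three, there is an exact sequence
$$0\to M\to B_1\to B_2\to B_3\to M'\to0$$
with non-zero class. Put
$$E(0,1)=B_1\oplus M',\qquad E(0,2)=B_2,\qquad E(1,2)=B_3\oplus M.$$
Let the maps $\ell$ be given by $B_1\to B_2\to B_3$, and let $k$ be the sum of $B_3\to M'$ and $M\to B_1$. This triangle is exact. Extend it to $P$ by $E(a,b)=E(\min(a,2),\min(b,2))$. The chosen sequence is a direct summand of (6), so $E$ is not realizable. ∎

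## 4. Rescaling the differential

**Definition 4.0.1.** Let $\theta$ be an automorphism of a differential module $M$. We write
$$M^\theta=(M,\theta d).$$

This differential module has the same cycles and boundaries as $M$. If $\theta$ is an automorphism of a filtered module $A$, then $E(A^\theta)$ is obtained from $E(A)$ by composing all connecting maps with $\theta$.

We will need a version of $M^\theta$ in which $\theta^{-1}$ is a free variable. It is a form of the Rees construction for the canonical filtration of a complex.

**Construction 4.0.2.** For a differential module $M$, let
$$LM=\Bigl\{\sum_{i\ge0}m_iw^i\in M[w]\ \Bigm|\ dm_0=0\Bigr\},$$
with differential $w^{-1}d$. Its cycles are the polynomials whose coefficients are cycles, and likewise for boundaries. Hence
$$H(LM)=H(M)[w].$$
Therefore $L$ induces an additive endofunctor of $\mathcal D$. It commutes with $\Sigma$, so it takes systems to systems, and
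$$LJ_{c,e}(M)=J_{c,e}(LM).$$
We do not claim that $L$ preserves distinguished triangles.

**Lemma 4.0.3.** *Let $\theta$ be an automorphism of $M$. There is a short exact sequence of differential modules*
$$0\to LM\xrightarrow{\,w-\theta^{-1}\,}LM\xrightarrow{\ \mathrm{ev}\ }M^\theta\to0,\qquad\mathrm{ev}\Bigl(\sum m_iw^i\Bigr)=\sum\theta^{-i}m_i,$$
*natural in $(M,\theta)$. It induces a short exact sequence on homology.*

**Proof:** Both maps are chain maps, and $\mathrm{ev}$ is already surjective on $wM$. The kernel of $\mathrm{ev}$ on $M[w]$ is $(w-\theta^{-1})M[w]$. The constant term of $(w-\theta^{-1})m$ is a cycle if and only if the constant term of $m$ is. This proves exactness in the middle. Finally, looking at leading coefficients shows that $w-\theta^{-1}$ is injective on $M[w]$ and on $H(M)[w]$. ∎

**Notation 4.0.4.** Let $\theta$ be an automorphism of a filtered module $A$. We write $C(A,\theta)$ for the system with terms $A(a,b)$ and connecting maps $\Sigma\theta\circ\delta$. Note that $\theta$ acts as an automorphism of this system.

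**Lemma 4.0.5.** *The maps $\mathrm{ev}$ form a morphism of systems in $\mathcal D$,*
$$LC(A,\theta)\longrightarrow C(A^\theta).$$

**Proof:** They commute with the maps $\ell$ by naturality. It suffices to check the connecting maps $A(a,b)\to\Sigma A_a$.

Let $\iota\colon A_a\to A_b$ and $\iota'\colon A_a^\theta\to A_b^\theta$ be the inclusions. The formula $s(y,x)=(y,\theta x)$ defines an isomorphism
$$s\colon\operatorname{cone}(\iota)^\theta\to\operatorname{cone}(\iota').$$
Under $s$, the zigzag (1) for $\iota'$ becomes
$$A(a,b)^\theta\longleftarrow\operatorname{cone}(\iota)^\theta\longrightarrow\Sigma A_a^\theta,$$
with maps $(y,x)\mapsto[y]$ and $(y,x)\mapsto-\theta x$. These are the $\theta$-equivariant maps that represent $\Sigma\theta\circ\delta$. The claim follows from the naturality of $\mathrm{ev}$ for these two maps. ∎

## 5. Proof of the main theorem for linear orders

In this section we prove Theorem 1.4.1(a). Fix a chain system $C$, viewed as an exact system, and put $E=H(C)$. In 5.1 and 5.2 we find a sum $S$ of interval systems such that $C\oplus S\cong C(A,\theta)$. Then $A^\theta$ realizes $E\oplus H(S)$. In 5.3 we remove the second summand.

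### 5.1. Making the squares cocartesian

We call a square (4) in $\mathcal D$ *cocartesian* if $f$ and $g$ are the first two maps of a distinguished triangle. The squares of a system $C(A)$ are cocartesian, because they are short exact sequences of differential modules. In general, the middle square of a ladder such as (5) need not be cocartesian [CK]. A weaker statement does hold.

**Lemma 5.1.1.** *In every square of $C$, a morphism out of the middle term that annihilates $f$ factors through $g$.*

**Proof:** Let $u\colon C(c,e)\to M$ and $v\colon C(c-1,e+1)\to M$ agree on $C(c-1,e)$. Then $v$ vanishes on $C(c-1,c)$. By the lower row of (5), we have $v=v'\ell$ for some $v'\colon C(c,e+1)\to M$. Now $u-v'\ell$ vanishes on $C(c-1,e)$. By the upper row, it equals $u'k$ for some $u'\colon\Sigma C(c-1,c)\to M$. The morphism $v'+u'k\colon C(c,e+1)\to M$ restricts to $u$ and to $v$. ∎

**Proposition 5.1.2.** *There is a system $S=\bigoplus_{c\le e}J_{c,e}(W_{c,e})$ such that all squares of $B=C\oplus S$ are cocartesian.*

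**Proof:** Write the square $[c,e]$ of $C$ as $X\xrightarrow{f}Y\xrightarrow{g}Z$, and let $g'\colon Y\to Z'$ be a cone of $f$. There is a morphism $\varphi$ with $\varphi g'=g$. By Lemma 5.1.1, there is also a morphism $\psi$ with $\psi g=g'$. Apply the automorphisms
$$(z',z)\mapsto(z',z+\varphi z')\qquad\text{and}\qquad(z',z)\mapsto(z'-\psi z,z)$$
of $Z'\oplus Z$ one after the other. They carry $(g',0)$ to $(g',g)$ and then to $(0,g)$.

Choose $W=W_{c,e}$ such that $\Sigma W$ is a countably infinite sum of copies of $Z\oplus Z'$. Then $\Sigma W$ absorbs both $Z$ and $Z'$. We obtain an isomorphism
$$Z'\oplus\Sigma W\cong Z\oplus\Sigma W$$
that carries $(g',0)$ to $(g,0)$.

The square $[c,e]$ of $J_{c,e}(W)$ is $W\to0\to\Sigma W$. Thus the square $[c,e]$ of $C\oplus J_{c,e}(W)$ is isomorphic to
$$X\oplus W\xrightarrow{(f,0)}Y\xrightarrow{(g',0)}Z'\oplus\Sigma W,$$
which is cocartesian. The other summands of $S$ come from filtered modules, so their squares $[c,e]$ are cocartesian as well. ∎

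### 5.2. A filtered module with an automorphism

**Proposition 5.2.1.** *There are a filtered module $A$, an automorphism $\theta$ of $A$, and an isomorphism of systems $B\cong C(A,\theta)$.*

**Proof:** Choose a cofibrant filtered module $A$ whose diagram $A_1\to\dots\to A_n$ is isomorphic to the first row of $B$. We extend this isomorphism over $\Delta$ by induction on $a+b$.

Both diagrams vanish on the diagonal and at $(0,N)$. Every remaining vertex is the last vertex $(c,e+1)$ of exactly one square, and the two edges of that square ending there are the only indecomposable arrows into it. The square is cocartesian in both $B$ and $C(A)$. Hence the isomorphisms at its first three vertices extend to an isomorphism at the last one, compatible with both edges. This gives $B\cong C(A)$ as functors on $\Delta$.

This isomorphism need not respect $\kappa$. The two versions of $\kappa$ differ by $\Sigma\theta$, where $\theta=(\theta_b)$ is an automorphism of the diagram $A_1\to\dots\to A_n$ in $\mathcal D$.

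We represent $\theta$ by a filtered chain map, one stage at a time. Suppose this has been done on $A_{b-1}$, and choose a chain map representing $\theta_b$. Its restriction to $A_{b-1}$ differs from the map already constructed by $dh+hd$, for some $h\colon A_{b-1}\to A_b$. Extend $h$ to a module map on $A_b$, and subtract $dh+hd$.

The resulting endomorphism $\theta$ is a levelwise quasi-isomorphism. Therefore the canonical map from $A$ to
$$\operatorname{colim}\bigl(A\xrightarrow{\theta}A\xrightarrow{\theta}\cdots\bigr)$$
is a $\theta$-equivariant levelwise quasi-isomorphism. Replace $A$ by this colimit, on which $\theta$ is an automorphism. ∎

### 5.3. Removing the intervals

The automorphism $\theta$ need not preserve the decomposition $B=C\oplus S$, so we cannot split a summand off $A^\theta$. We realize a syzygy of $E(A^\theta)$ instead, and show that it is also a syzygy of $E$.

Put $F=H(S)$. By Lemmas 4.0.3 and 4.0.5, there is a short exact sequence of systems of modules
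$$0\to E[w]\oplus F[w]\xrightarrow{\ \Pi\ }E[w]\oplus F[w]\xrightarrow{\ \varepsilon\ }E(A^\theta)\to0,\tag{7}$$
where $\Pi=w-\theta^{-1}$ and $\varepsilon=H(\mathrm{ev})$. Write the first component of $\Pi$ as
$$(\xi,\eta)\mapsto p\xi+q\eta.$$
Then $p=w-t$, where the endomorphism $t$ of $E$ is the diagonal entry of $\theta^{-1}$. It need not be invertible. Nevertheless $p$ is injective, and $\sum x_iw^i\mapsto\sum t^ix_i$ induces an isomorphism of systems
$$\operatorname{coker}p\cong E.\tag{8}$$

**Construction 5.3.1.** Choose an elementary $G$ and a surjection $\gamma\colon E(G)\to E[w]$. Let
$$\widetilde S=\bigoplus_{c\le e}I_{c,e}(\widetilde W_{c,e}),$$
where $\widetilde W_{c,e}$ is a cofibrant resolution of $LW_{c,e}$. Then $C(\widetilde S)\cong LS$ and $E(\widetilde S)\cong F[w]$.

By Lemma 3.2.3(a) and (c), there is a filtered map
$$\phi\colon G\oplus\widetilde S\to A^\theta$$
that induces $\varepsilon\gamma$ on $E(G)$, and the morphism of systems $LS\to LB\xrightarrow{\mathrm{ev}}C(A^\theta)$ on $C(\widetilde S)$. Let $Z$ be a cofibrant replacement of the fibre of $\phi$. Since $E(\phi)$ is surjective, (7) gives
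$$E(Z)=\{(g,y)\in E(G)\oplus F[w]\mid(\gamma g,y)\in\operatorname{im}\Pi\}.$$
Define morphisms of systems $\xi\colon E(Z)\to E[w]$ and $\eta\colon E(Z)\to F[w]$ by
$$\Pi(\xi,\eta)=(\gamma g,y).\tag{9}$$

**Lemma 5.3.2.** *The morphism $(g,\eta)\colon E(Z)\to E(G)\oplus F[w]$ is injective, and its cokernel is isomorphic to $E$.*

**Proof:** By (9), the elements of $E(Z)$ correspond bijectively to the triples $(g,\xi,\eta)$ with
$$p\xi=\gamma g-q\eta.$$
Since $p$ is injective, such a triple is determined by $(g,\eta)$. The pairs that occur form the kernel of
$$E(G)\oplus F[w]\to\operatorname{coker}p,\qquad(g,\eta)\mapsto\gamma g-q\eta.$$
This map is surjective because $\gamma$ is. Now use (8). ∎

**Lemma 5.3.3.** *The morphism $\eta$ is induced by a filtered map $Z\to\widetilde S$.*

**Proof:** The sum defining $\widetilde S$ is finite. By Lemma 3.2.3(b), it is enough to show that the component of $\eta$ at each $x=(a,b)$ with $b\le n$ is induced by a morphism in $\mathcal D$.

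The object $G(x)$ is isomorphic in $\mathcal D$ to a projective module. By (2), $\gamma$ is induced at $x$ by a unique morphism $G(x)\to LC(x)$. Together with the inclusion of $LS(x)$, this gives
$$\sigma\colon(G\oplus\widetilde S)(x)\to LB(x).$$
We have $\mathrm{ev}\circ\sigma=\phi(x)$ in $\mathcal D$. On $G(x)$ this follows from (2), and on $\widetilde S(x)$ it holds by construction. Hence the composite
$$Z(x)\to(G\oplus\widetilde S)(x)\xrightarrow{\sigma}LB(x)$$
is annihilated by $\mathrm{ev}$. By the triangle of the short exact sequence in Lemma 4.0.3, it equals $(w-\theta^{-1})\rho$ for some $\rho\colon Z(x)\to LB(x)$.

Since $\Pi$ is injective, (9) shows that $H(\rho)=(\xi,\eta)$. The composite of $\rho$ with the projection to $LS(x)$ therefore induces $\eta$. ∎

The morphism $g$ is induced by the projection $Z\to G$. Together with Lemma 5.3.3, this gives a filtered map $Z\to G\oplus\widetilde S$ inducing $(g,\eta)$. By Lemma 5.3.2, its cone realizes $E$. This completes the proof of Theorem 1.4.1(a). ∎

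## 6. Systems over a star

Meyer and Nest [MN] use a star with three leaves to show that their invariant does not determine its realization. We show that with five leaves a realization need not exist.

### 6.1. Classifying the systems

For $T\subseteq\{1,\dots,m\}$, write $\widehat T=\{0\}\cup T$. These sets and $\emptyset$ are the down-sets of $P_m$.

**Construction 6.1.1.** Let $V_1,\dots,V_m$ and $W$ be modules, and let $d\colon\bigoplus_iV_i\to W$ be a homomorphism. Define functors on the subsets $T$ of $\{1,\dots,m\}$ by
$$V_T=\bigoplus_{i\in T}V_i,\qquad K(T)=\ker(d|_{V_T}),\qquad Q(T)=W/dV_T.$$
Suppose we are given an extension of functors
$$0\to Q\to X\to K\to0.\tag{10}$$
Put
$$E(\emptyset,\emptyset)=0,\qquad E(\emptyset,\widehat T)=X(T),\qquad E(\widehat S,\widehat T)=V_T/V_S.$$
The maps $\ell$ are induced by functoriality and by $X(T)\to K(T)\subseteq V_T$. For a triple $(\emptyset,\widehat S,\widehat T)$, let $k$ be
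$$V_T/V_S\xrightarrow{\ d\ }Q(S)\subseteq X(S).$$
For all other triples, let $k=0$.

**Lemma 6.1.2.** *This is an excisive Cartan–Eilenberg system, and every excisive system over $P_m$ is isomorphic to one of this form. If (10) splits, the system is realizable.*

**Proof:** Excision is immediate. Naturality of $k$ follows from the functoriality of $Q$, together with the facts that $d$ vanishes on $K$ and that $Q\to X\to K$ is zero. The only non-trivial triangles are
$$X(S)\to X(T)\to V_T/V_S\to X(S).$$
Their exactness follows from (10) and the exact sequence
$$0\to K(S)\to K(T)\to V_T/V_S\to Q(S)\to Q(T)\to0.$$

Conversely, let $E$ be excisive. Put $W=E(\emptyset,\{0\})$ and $V_i=E(\{0\},\{0,i\})$. The maps $\ell$ induce natural maps $V_T/V_S\to E(\widehat S,\widehat T)$, and we claim that these are isomorphisms.

For $|T\setminus S|\le1$ this follows from excision. In general, write $T=T'\sqcup\{i\}$ with $S\subseteq T'$. The map
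$$E(\widehat S,\widehat T)\to E(\widehat{T'},\widehat T)\cong V_i$$
is split surjective. So the triangle of $(\widehat S,\widehat{T'},\widehat T)$ is a short exact sequence, and the claim follows by induction. In particular, $k$ vanishes for all triples of non-empty down-sets.

Let $d$ be the connecting map $V_T\to W$, and put $X(T)=E(\emptyset,\widehat T)$. The triangles of $(\emptyset,\{0\},\widehat T)$ give (10). By naturality, the remaining connecting maps are those of the construction.

Finally, the split extension is realized by the filtered module $A_{\widehat T}=W\oplus V_T$ with differential $d$. ∎

### 6.2. The counterexample

Realizable systems have one more property.

**Lemma 6.2.1.** *Suppose that the system of Construction 6.1.1 is realizable. Let $y_i\in V_i$ be elements that all have the same image under $d$. Then there are elements $z_{ij}\in X(\{i,j\})$, for $i<j$, that lift $y_j-y_i$ and satisfy*
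$$z_{ij}+z_{jl}-z_{il}=0\quad\text{in }X(\{i,j,l\})\qquad(i<j<l).$$

**Proof:** Let $A$ be a realization, and let $\omega\in A_{\{0\}}$ be a cycle representing the common image. Represent $y_i$ by $a_i\in A_{\{0,i\}}$. After changing $a_i$ by an element of $A_{\{0\}}$, we have $da_i=\omega$. Take $z_{ij}=[a_j-a_i]$. ∎

**Proof of Theorem 1.4.1(b):** We first work over $\mathbb Z$, with $m=5$. Put
$$\Gamma=\mathbb Z\langle e_1,\dots,e_5\rangle/(e_1+\dots+e_5),\qquad\Gamma(T)=\Gamma/\langle e_i\mid i\in T\rangle.$$
The group $\Gamma(T)$ is free of rank $\max(4-|T|,0)$. Let
$$V_i=\mathbb Zy_i\oplus\mathbb Zu_i,\qquad W=\mathbb Z\omega\oplus\Gamma,\qquad dy_i=\omega,\qquad du_i=e_i.$$
Then $K=K_y\oplus K_u$, where the two summands consist of the combinations of the $y_i$ and of the $u_i$, respectively. Similarly $Q=Q_\omega\oplus\Gamma(-)$, where $Q_\omega$ is concentrated at $T=\emptyset$.

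For $i<j<l$, define $c_{ijl}\in\Gamma(\{i,j,l\})$ by $c_{123}=e_4$ and $c_{ijl}=0$ otherwise. Let $X_0(T)$ be generated by $\Gamma(T)$ and by symbols $x_{ij}$ for $i<j$ in $T$, subject to
$$x_{ij}+x_{jl}-x_{il}=c_{ijl}\qquad(i<j<l\text{ in }T).\tag{11}$$
This is a functor of $T$. Sending $x_{ij}$ to $y_j-y_i$ gives a sequence
$$0\to\Gamma(T)\to X_0(T)\to K_y(T)\to0,$$
which is exact. For $|T|\le3$ this is clear, since there is at most one relation and it eliminates a generator. For $|T|\ge4$ we have $\Gamma(T)=0$, and (11) is the standard presentation of $K_y(T)$.

Thus $X=X_0\oplus K_u\oplus Q_\omega$ is an extension as in (10). Let $E_{\mathbb Z}$ be the associated excisive system.

All terms of $E_{\mathbb Z}$ are free of finite rank, and hence so are the images of the maps in its triangles. Each triangle is therefore a direct sum of rotations of triangles $M\xrightarrow{1}M\to0\to M$. The same holds for
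$$E=R\otimes_{\mathbb Z}E_{\mathbb Z},$$
which again has the form of Construction 6.1.1. Such triangles are distinguished in $\mathcal D$. So $E$, with zero differentials, is an excisive chain system whose homology is $E$.

Suppose that $E$ is realizable, and take elements $z_{ij}$ as in Lemma 6.2.1. Then $z_{ij}=x_{ij}-b_{ij}$ with $b_{ij}\in R\otimes\Gamma(\{i,j\})$, and (11) gives
$$c_{ijl}=b_{ij}+b_{jl}-b_{il}\quad\text{in }R\otimes\Gamma(\{i,j,l\}).$$
Lift the $b_{ij}$ to $R\otimes\Gamma$. Exterior multiplication by $e_i\wedge e_j\wedge e_l$ is a well defined map
$$R\otimes\Gamma(\{i,j,l\})\to R\otimes\Lambda^4\Gamma\cong R.$$
Apply it to the preceding equation, sum over all triples, and collect the terms involving each $b_{ij}$. We obtain
$$e_1\wedge e_2\wedge e_3\wedge e_4=\sum_{i<j}e_i\wedge e_j\wedge(e_1+\dots+e_5)\wedge b_{ij}=0.$$
The left-hand side is a basis element of $R\otimes\Lambda^4\Gamma$. This contradicts $R\ne0$. ∎

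**Remark 6.2.2.** Give $\omega$ degree $0$, the elements $y_i,e_i,x_{ij}$ degree $1$, and the $u_i$ degree $2$. Then the maps $\ell$ have degree $0$ and the maps $k$ have degree $-1$. So, over every field, the example also gives a finite-dimensional graded module braid that has no connection matrix.

### 6.3. Four leaves

**Proof of Theorem 1.4.3:** For $m\ge5$, extend the example of 6.2 by setting $V_i=0$ for $i>5$ and $X(T)=X(T\cap\{1,\dots,5\})$. A realization of the extended system would restrict to one over $P_5$.

Let $m\le4$. By Lemma 6.1.2, it is enough to show that $\operatorname{Ext}^1(K,Q)=0$ in the category of functors from subsets of $\{1,\dots,m\}$ to vector spaces. This category has global dimension $m$. We use three further facts.

- Constant functors are both projective and injective.
- The functor $V\colon T\mapsto V_T$ is projective.
- The functor $V$ has injective dimension at most one. Indeed, its $i$-th summand embeds into the constant functor $V_i$. The quotient is $V_i$ on the subsets of $\{1,\dots,m\}\setminus\{i\}$ and zero elsewhere, and this functor is injective.

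The exact sequence
$$0\to K\to V\to W\to Q\to0$$
exhibits $K$ as a second syzygy. Hence $K$ has projective dimension at most two. Since $W$ is injective, the same sequence yields an exact sequence
$$\operatorname{Ext}^2(K,V)\to\operatorname{Ext}^1(K,Q)\to\operatorname{Ext}^3(K,K).$$
Both outer terms vanish. ∎
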